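\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Pole Structure without Graphs]
{Pole Structure of Topological String Free Energy without Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 05E05}

\begin{abstract}
We give a short proof of Konishi's theorem on the poles of the
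topological string free energy. The required behavior at roots of unity
defines a Lie algebra of operators on the Fock space, and the partition
function is a trace that can be diagonalized within this Lie algebra.
The integrality of the Gopakumar--Vafa invariants follows as well.
\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

The topological vertex \cite{akmv,lllz} turns the Gromov--Witten theory
of a toric Calabi--Yau threefold into a sum over partitions. The terms of
this sum have poles of high order at roots of unity, and the
Gopakumar--Vafa conjecture \cite{gv} predicts that nearly all of them
disappear from a suitable logarithm. Konishi \cite{ko1} proved this for a
family of sums that includes those of all local toric surfaces. The
purpose of this article is to give a simpler proof of that theorem.

Fix $r\geq 1$ and $\gamma=(\gamma_1,\ldots,\gamma_r)\in\Z^r$. For a
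partition $\lambda$, put $|\lambda|=\sum_i\lambda_i$ and
$\kappa(\lambda)=\sum_i\lambda_i(\lambda_i-2i+1)\in2\Z$. We write
\[
[k]=q^{\frac k2}-q^{-\frac k2},\qquad t=[1]^2,\qquad
q^{-\rho}=(q^{\frac12},q^{\frac32},q^{\frac52},\ldots).
\]
The power sums of $q^{-\rho}$ are $p_k(q^{-\rho})=-1/[k]$, so the skew
Schur functions $s_{\lambda/\eta}(q^{-\rho})$ are rational in
$q^{\frac12}$.

\begin{definition}\label{defZ}
For partitions $\lambda,\nu$ and for $\vec d\in\Z^r_{\geq0}$, let
\begin{align*}
W_{\lambda,\nu}(q)&=(-1)^{|\lambda|+|\nu|}
q^{\frac{\kappa(\lambda)+\kappa(\nu)}{2}}
\sum_{\eta}s_{\lambda/\eta}(q^{-\rho})s_{\nu/\eta}(q^{-\rho}),\\
\cZ^\gamma_{\vec d}(q)&=(-1)^{\gamma\cdot\vec d}
\sum_{|\lambda^1|=d_1,\ldots,|\lambda^r|=d_r}\ \prod_{i=1}^r
q^{\frac{\gamma_i\kappa(\lambda^i)}{2}}W_{\lambda^i,\lambda^{i+1}}(q)
\qquad(\lambda^{r+1}=\lambda^1).
\end{align*}
With $\vec Q^{\vec d}=Q_1^{d_1}\cdots Q_r^{d_r}$, the \emph{partition
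function} and the \emph{free energy} are
\[
\cZ^\gamma=\sum_{\vec d}\cZ^\gamma_{\vec d}(q)\,\vec Q^{\vec d},\qquad
\log\cZ^\gamma=\sum_{\vec d\neq\vec0}\cF^\gamma_{\vec d}(q)\,
\vec Q^{\vec d}.
\]
For $\vec d\neq\vec0$, with $\mu$ the M\"obius function, we put
\[
G^\gamma_{\vec d}(q)=\sum_{k\mid\vec d}\frac{\mu(k)}{k}\,
\cF^\gamma_{\vec d/k}(q^k).
\]
\end{definition}

The main theorem is the following result of \cite{ko1}, where it is
stated for $r\geq2$.

\begin{theorem}\label{mainthm}
$t\cdot G^\gamma_{\vec d}(q)\in\Q[t]$ for every $\gamma$ and every
$\vec d\neq\vec0$.
\end{theorem}

Konishi combined it with the arithmetic results of Peng \cite{peng} to
obtain the next statement, which we shall deduce directly.

\begin{cor}\label{maincor}
$t\cdot G^\gamma_{\vec d}(q)\in\Z[t]$.
\end{cor}

Suppose that the $\gamma_i$ are the self-intersection numbers of the
invariant curves $C_i$ of a smooth complete toric surface $S$, taken in
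cyclic order. Then the sum of $G^\gamma_{\vec d}$ over
$\sum d_i[C_i]=\beta$ is $\sum_g n^g_\beta(-t)^{g-1}$, where $n^g_\beta$
are the Gopakumar--Vafa invariants of the canonical bundle $K_S$. Hence
these are integers, and they vanish for $g$ large.

The proof in \cite{ko1} expands the partition function over labeled
forests joined by bridges, takes the logarithm by the exponential
formula, and determines the poles graph by graph. It was extended to all
toric Calabi--Yau threefolds in \cite{ko2}. (Polynomiality is also
asserted in \cite{peng}, but the argument in the arXiv version does not
examine the poles at roots of unity.) In a two-parameter setting, Mellit
\cite{me} showed that an analogous property of operators is preserved by
compositions and traces and holds for the operator $\nabla$. That proof
also expands over graphs, and it uses an identity for Macdonald operators.

Our proof needs no expansion of the logarithm. We express the theorem by
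a linear condition on polar parts at roots of unity, and impose the same
condition on linear combinations of certain operators. A single
commutator computation shows that the combinations satisfying it form a
Lie algebra (proposition \ref{lie}). The Baker--Campbell--Hausdorff
formula then reduces the partition function to the trace of a diagonal
operator, whose poles can be read off (proposition \ref{trace}). These
two propositions are the contribution of this article. From the operator
formalism we quote only the standard identities (\ref{comm}) and
(\ref{skew}).

Several ingredients are borrowed. The use of the operators of
Okounkov and Pandharipande \cite{op} for this problem, the normalization
by the $q$-number of a greatest common divisor, and the final
cancellation by the M\"obius function are all present in \cite{ko1}.
Exponentials of the kind used in subsection \ref{PF} occur in
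\cite{nt,gl}. The word ``admissible'' and the idea that admissible series
should form a group come from Kontsevich and Soibelman \cite[\S6]{ks},
who treat simple poles; see also \cite{me}, and \cite{gswz} for
expansions at roots of unity. A congruence similar to our condition
(\ref{adm}) is used for link invariants by Liu, Peng and Zhu \cite{lpz}.

Section \ref{secop} writes the partition function as a trace. Section
\ref{secpole} introduces the condition on poles and the Lie algebra.
Section \ref{secfree} shows that the free energy satisfies the condition,
and section \ref{secproof} deduces the theorem and the corollary.

\section{Partition Function as Trace}\label{secop}

In this section we recall the operators $\cE_v$, rescale them, and
express the partition function through the rescaled operators. We denote
by $R$ the ring of those elements of $\Q(q)$ whose poles in
$\mathbb{C}^\times$ all lie at roots of unity.

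\subsection{Operator Formalism}
The Fock space is the vector space over $\Q(q^{\frac12})$ with basis
\[
|\lambda\rangle=e_{\lambda_1-\frac12}\wedge e_{\lambda_2-\frac32}
\wedge e_{\lambda_3-\frac52}\wedge\cdots\qquad
(\lambda\text{ a partition}).
\]
Let $i,j\in\Z+\frac12$. For $i\neq j$, the operator $E_{i,j}$ replaces
the factor $e_j$ by $e_i$, and gives zero if $e_j$ does not occur. The
operator $E_{j,j}$ multiplies $|\lambda\rangle$ by the number of factors
$e_j$ in $|\lambda\rangle$ minus the number in $|\emptyset\rangle$. For
$v=(c,n)\in\Z^2\setminus\{0\}$, put
\[
\cE_v=\sum_{k\in\Z+\frac12}q^{n(k-\frac c2)}E_{k-c,k}
+\begin{cases}1/[n]&(c=0)\\0&(c\neq0).\end{cases}
\]
This operator lowers $|\lambda|$ by $c$. With
$(c,n)\wedge(c',n')=cn'-c'n$, the commutation relations are
\cite[\S2.2]{op}
\begin{equation}\label{comm}
[\cE_u,\cE_v]=[u\wedge v]\,\cE_{u+v}\quad(u+v\neq0),\qquad
[\cE_{(c,n)},\cE_{(-c,-n)}]=c.
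\end{equation}
(In \cite{op} the parameter $n$ is continuous, and the second relation is
a limit of the first.) If $|\lambda\rangle$ is identified with
$s_\lambda$, then for $k\geq1$ the operator $\cE_{(-k,0)}$ is
multiplication by $p_k$ and $\cE_{(k,0)}$ is its adjoint. This gives the
well-known formula (see \cite[\S2]{or})
\begin{equation}\label{skew}
\langle\lambda|\Gamma_-(x)|\eta\rangle
=\langle\eta|\Gamma_+(x)|\lambda\rangle=s_{\lambda/\eta}(x),\qquad
\Gamma_\pm(x)=\exp\sum_{k\geq1}\frac{p_k(x)}{k}\,\cE_{(\pm k,0)}.
\end{equation}

\subsection{Rescaled Operators}
For $v=(c,n)$ let $\ell(v)=\gcd(c,n)\geq0$, so that $\ell(0)=0$.

\begin{definition}
$P_0=1$, and $P_v=(-1)^{cn}\,[\ell(v)]\,\cE_v$ for $v=(c,n)\neq0$.
\end{definition}

\begin{lemma}\label{Pv}
The operators $P_v$ $(v\in\Z^2)$ have the following properties.
\begin{enumerate}
\item They are linearly independent.
\item $[P_u,P_v]=C(u,v)P_{u+v}$, where $C(u,v)\in R$ is given by
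\[
C(u,v)=\begin{cases}
(-1)^{u\wedge v}\,\dfrac{[u\wedge v]\,[\ell(u)]\,[\ell(v)]}{[\ell(u+v)]}
&(u+v\neq0)\\[2ex]
c\,[\ell(u)]^2&(u=-v=(c,n)).
\end{cases}
\]
\item With $\epsilon(n)=1$ for $n\geq0$ and $\epsilon(n)=-1$ for $n<0$,
\[
P_{(0,n)}|\lambda\rangle=\epsilon(n)\Big(1+[n]^2
\sum_{i\geq1}\sum_{j=1}^{\lambda_i}q^{n(j-i)}\Big)|\lambda\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Operators with different $c$ change $|\lambda|$ by different amounts,
so we may fix $c$. For $j>|c|$, the matrix element of $P_{(c,n)}$ from
the one-row partition $(j)$ to $(j-c)$ is a nonzero multiple of $q^{nj}$,
plus a constant if $c=0\neq n$. The sequences $(q^{nj})_j$, $n\in\Z$, are
linearly independent.

2. The formula restates (\ref{comm}). Since
$\ell(c,n)\equiv c+n+cn\pmod2$, we have
$\ell(u)+\ell(v)+\ell(u+v)\equiv u\wedge v\pmod 2$. As
$[k]=q^{-k/2}(q^k-1)$, it follows that $C(u,v)\in R$.

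3. For $n\neq0$, the $i$-th row contributes
$q^{n(\lambda_i-i+\frac12)}-q^{n(-i+\frac12)}
=[n]\sum_{j=1}^{\lambda_i}q^{n(j-i)}$ to the eigenvalue of
$\cE_{(0,n)}-1/[n]$.
\end{proof}

\subsection{Partition Function}\label{PF}
We add one variable $Q_0$ and write $Q^b=Q_0^{b_0}\cdots Q_r^{b_r}$. All
operators below are power series in $Q_0,\ldots,Q_r$ whose coefficients
are matrices with finitely many nonzero entries in each row and each
column. Let $\fm$ be the ideal of series without constant term. Let
$\fg\subset\fm$ be the Lie algebra of series
\begin{equation}\label{series}
X=\sum_{b\in\Z_{\geq0}^{r+1}\setminus\{0\}}\ \sum_{v\in\Z^2}
x_{b,v}\,Q^bP_v\qquad(x_{b,v}\in R)
\end{equation}
in which each inner sum is finite.

For a monomial $M\neq1$ in $Q_0,\ldots,Q_r$ and $a\in\Z$, define an
operator $D=D_{M,a}$ and an $R$-linear substitution $\sigma=\sigma_{M,a}$
by
\[
D|\lambda\rangle=(-1)^{a|\lambda|}q^{\frac{a\kappa(\lambda)}2}
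M^{|\lambda|}|\lambda\rangle,\qquad
\sigma\big(Q^bP_{(c,n)}\big)=M^{-c}Q^bP_{(c,n-ac)}.
\]
Each coefficient of $D$ has only finitely many nonzero entries. Hence any
product containing $D$ has a trace, and this trace is invariant under
cyclic permutations of the factors.

\begin{lemma}\label{move}
If $X$ and $\sigma(X)$ both belong to $\fg$, then
$De^X=e^{\sigma(X)}D$.
\end{lemma}

\begin{proof}
We have
$\kappa(\lambda)=\sum_i\big((\lambda_i-i+\frac12)^2-(-i+\frac12)^2\big)$.
So $E_{k-c,k}$ lowers $\kappa/2$ by $c(k-\frac c2)$, and
$D\,\cE_{(c,n)}=(-1)^{ac}M^{-c}\cE_{(c,n-ac)}D$. Since
$\ell(c,n-ac)=\ell(c,n)$ and $c(n-ac)\equiv cn+ac\pmod2$, we obtain
$DX=\sigma(X)D$.
\end{proof}

Put $z=Q_0Q_1\cdots Q_r$. For $0\leq i\leq r$, let $M_i=Q_1\cdots Q_i$,
$a_i=\sum_{j=1}^i(\gamma_j+2)$ and
\begin{equation}\label{Ti}
T_i^\pm=-\sum_{k\geq1}\frac{(zM_i^{\mp1})^k}{k[k]^2}\,P_{\pm k(1,-a_i)}.
\end{equation}
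These series lie in $\fg$ because $z/M_i$ is a monomial different from
$1$. This is the only purpose of $Q_0$.

\begin{prop}\label{zop}
We have
\[
\widehat{\cZ}:=\Tr\big(e^{T_1^-}e^{T_1^+}\cdots e^{T_r^-}e^{T_r^+}
D_{M_r,a_r}\big)
=1+\sum_{\vec d\neq\vec0}\widehat{\cZ}_{\vec d}(z)\,\vec Q^{\vec d},
\]
where $\widehat{\cZ}_{\vec d}(z)$ is a polynomial in $z$ whose value at
$z=1$ is $\cZ^\gamma_{\vec d}(q)$.
\end{prop}

\begin{proof}
Let $D_i=D_{Q_i,\gamma_i+2}$. Then $D_1\cdots D_i=D_{M_i,a_i}$ and
$T_i^\pm=\sigma_{M_i,a_i}(T_0^\pm)$. By lemma \ref{move},
\[
\widehat{\cZ}=\Tr\big(D_1e^{T_0^-}e^{T_0^+}\,D_2e^{T_0^-}e^{T_0^+}
\cdots D_re^{T_0^-}e^{T_0^+}\big).
\]
Since $e^{T_0^\pm}=\Gamma_\pm(zq^{-\rho})$, formula (\ref{skew}) gives
\[
\langle\lambda|e^{T_0^-}e^{T_0^+}|\nu\rangle=\sum_\eta
z^{|\lambda|+|\nu|-2|\eta|}s_{\lambda/\eta}(q^{-\rho})
s_{\nu/\eta}(q^{-\rho}),
\]
a polynomial in $z$. Expand the trace by inserting $|\lambda^i\rangle$ at
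$D_i$. At $z=1$ we recover definition \ref{defZ}, because there the
prefactors of the $W$'s multiply to $\prod_iq^{\kappa(\lambda^i)}$.
\end{proof}

\section{Pole Structure}\label{secpole}

We first formulate the condition on poles and relate it to the theorem.
Then we show that commutators preserve it. Throughout, $\zeta$ is a
primitive $m$-th root of unity $(m\geq1)$, and the symbol $O$ refers to
$q=\zeta e^h$ with $h\to0$.

\subsection{Admissible Families}
Let $L$ be a lattice, that is, a free abelian group of finite rank. For
$w\in L$, we write $m\mid w$ if $w\in mL$.

\begin{definition}
A family $(x_w)_{w\in L}$ of elements of $R$ is \emph{admissible} if
there are rational numbers $(\bar x_w)_{w\in L}$ such that
\begin{equation}\label{adm}
x_w(\zeta e^h)=\frac{\bar x_{w/m}}{m^3h^2}+O(1)
\end{equation}
for all $w$, $m$ and $\zeta$. Here $\bar x_{w/m}$ means $0$ if
$m\nmid w$. A power series over $R$, or a series (\ref{series}), is
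\emph{admissible} if its family of coefficients, extended by zero to the
whole lattice of indices, is admissible.
\end{definition}

The case $m=1$ shows that $\bar x_w$ is determined by $x_w$. Admissible
families form a vector space over $\Q$, which contains every family of
Laurent polynomials. This space is stable under multiplication by any
function $\chi:L\to\Q$ such that $\chi(mw)=\chi(w)$ for all $m\geq1$.

\begin{lemma}\label{push}
Let $(x_w)$ be admissible and let $\phi:L\to L'$ be a homomorphism of
lattices. If each fiber of $\phi$ contains only finitely many $w$ with
$x_w\neq0$, then the family $y_{w'}=\sum_{\phi(w)=w'}x_w$ is admissible.
\end{lemma}

\begin{proof}
The elements of $\phi^{-1}(w')$ divisible by $m$ are the $mu$ with
$m\phi(u)=w'$. So the sum of (\ref{adm}) over this fiber is (\ref{adm})
for $y_{w'}$, with $\bar y_{w'}=\sum_{\phi(w)=w'}\bar x_w$.
\end{proof}

\begin{example}\label{basic}
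Let $L=\Z$, with $x_k=1/(k[k]^2)$ for $k>0$ and $x_k=0$ otherwise. If
$m\nmid k$, then $[k]^2$ does not vanish at $\zeta$. If $m\mid k$, then
$[k]^2=k^2h^2(1+O(h^2))$. So the family is admissible, with
$\bar x_k=1/k^3$ for $k>0$. By lemma \ref{push}, the series $T_i^\pm$ of
(\ref{Ti}) are admissible.
\end{example}

\begin{lemma}\label{moebius}
If $(x_w)$ is admissible and $w\neq0$, then
\[
t\sum_{k\mid w}\frac{\mu(k)}k\,x_{w/k}(q^k)\in\Q[q,q^{-1}].
\]
\end{lemma}

\begin{proof}
Put $m_k=\lcm(k,m)$. The order of $\zeta^k$ is $m_k/k$, so (\ref{adm})
gives
\[
\sum_{k\mid w}\frac{\mu(k)}k\,x_{w/k}(\zeta^ke^{kh})
=\frac1{h^2}\sum_{k\geq1}\mu(k)\frac{\bar x_{w/m_k}}{m_k^3}+O(1).
\]
The terms with $k\nmid w$ added on the right are zero. If $m>1$, choose a
prime $p\mid m$. For $p\nmid k$ we have $m_{pk}=m_k$ and
$\mu(pk)=-\mu(k)$, so the terms with squarefree index cancel in pairs.
Thus the only possible pole in $\mathbb{C}^\times$ is at $q=1$. Its order
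is at most two, and $t=(q-1)^2/q$ removes it.
\end{proof}

\subsection{Admissible Operators}
Let $\fa\subset\fg$ be the space of admissible series. Here the lattice
of indices is $\Z^{r+1}\times\Z^2$. The space $\fa$ is closed under
$\fm$-adic limits, since each instance of (\ref{adm}) involves only $x_w$
and $x_{w/m}$.

\begin{prop}\label{lie}
If $X,Y\in\fa$, then $[X,Y]\in\fa$ and $\log(e^Xe^Y)\in\fa$.
\end{prop}

As an illustration, take $X=\sum_kQ_1^kP_{(k,0)}/(k[k]^2)$ and
$Y=\sum_kQ_2^kP_{(0,k)}/(k[k]^2)$. The coefficients of $Q_1Q_2P_{(1,1)}$
and $Q_1^2Q_2^2P_{(2,2)}$ in $[X,Y]$ are $-1/t$ and
$(q+q^{-1})/(4[2]^2)$. The first has polar part $-1/h^2$ at $\zeta=1$,
and the second has polar part $-1/(2^3h^2)$ at $\zeta=-1$, as (\ref{adm})
requires. This would fail without the sign $(-1)^{cn}$ in $P_v$.

The proposition rests on the zeros of the structure constants.

\begin{lemma}\label{zeros}
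Let $u,v\in\Z^2$.
\begin{enumerate}
\item $C(mu,mv)=m^3\,\overline C(u,v)\,h^2+O(h^4)$, where
$\overline C(u,v)\in\Q$ is independent of $m$ and $\zeta$.
\item If $m\mid u$ or $m\mid v$, then $C(u,v)=O(h^2)$.
\item In all cases, $C(u,v)=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a square root $\xi$ of $\zeta$ with $\xi^m=-1$. Both roots have
this property if $m$ is even, and one of them does if $m$ is odd. As
$C(u,v)\in\Q(q)$, we may compute with $q^{\frac12}=\xi e^{h/2}$. Then
$[k]$ is nonzero at $h=0$ if $m\nmid k$, while
\begin{equation}\label{qnum}
[mk]=(-1)^k\,mkh\,\big(1+O(h^2)\big)\qquad(k\in\Z).
\end{equation}

1. Put $\delta=u\wedge v$. Since $m^2+m$ is even, (\ref{qnum}) gives
$(-1)^{m^2\delta}[m^2\delta]=m^2\delta h\,(1+O(h^2))$. Applying
(\ref{qnum}) to the other factors, we obtain the claim with
\[
\overline C(u,v)=(-1)^{\ell(u)+\ell(v)+\ell(u+v)}\,
\frac{\delta\,\ell(u)\,\ell(v)}{\ell(u+v)}\qquad(u+v\neq0).
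\]
If $u=-v=(c,n)$, then $C(mu,mv)=mc\,[m\ell(u)]^2$, and the claim holds
with $\overline C(u,v)=c\,\ell(u)^2$.

2. By 1 and antisymmetry, we may assume that $m\mid u$ and $m\nmid v$.
Then $[u\wedge v]$ and $[\ell(u)]$ vanish at $h=0$, and $[\ell(u+v)]$
does not.

3. We may assume that $u+v\neq0$. The denominator $[\ell(u+v)]$ has at
most a simple zero at $h=0$, and has one only if $m\mid u+v$. In that
case $m$ divides $u\wedge(u+v)=u\wedge v$, so $[u\wedge v]$ vanishes too.
\end{proof}

\begin{proof}[Proof of proposition \ref{lie}]
Let $x_w$ and $y_w$ be the coefficients of $X$ and $Y$. The coefficient
of $[X,Y]$ with index $w$ is the finite sum
\[
\sum_{w_1+w_2=w}x_{w_1}\,y_{w_2}\,C(v_1,v_2)\qquad
\big(w_i=(b^i,v_i)\big).
\]
If $m$ divides neither $w_1$ nor $w_2$, the summand is $O(1)$ by lemma
\ref{zeros}.3. If $m$ divides exactly one of them, then
$x_{w_1}y_{w_2}=O(h^{-2})$, and the summand is $O(1)$ by lemma
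\ref{zeros}.2. If $m$ divides both, then by lemma \ref{zeros}.1 the
summand is
\begin{multline*}
\Big(\frac{\bar x_{w_1/m}}{m^3h^2}+O(1)\Big)
\Big(\frac{\bar y_{w_2/m}}{m^3h^2}+O(1)\Big)
\Big(m^3\,\overline C\big(\tfrac{v_1}m,\tfrac{v_2}m\big)h^2+O(h^4)\Big)\\
=\frac{\bar x_{w_1/m}\,\bar y_{w_2/m}\,
\overline C(\frac{v_1}m,\frac{v_2}m)}{m^3h^2}+O(1).
\end{multline*}
Hence $[X,Y]$ satisfies (\ref{adm}) with the numbers
$\sum_{w_1+w_2=w}\bar x_{w_1}\bar y_{w_2}\overline C(v_1,v_2)$.

By the Baker--Campbell--Hausdorff formula,
$\log(e^Xe^Y)=X+Y+\frac12[X,Y]+\cdots$ is an $\fm$-adically convergent
sum of iterated commutators with rational coefficients. So it also lies
in $\fa$.
\end{proof}

\section{Free Energy}\label{secfree}

In this section we show that the free energy is admissible. This is a
special case of the following statement on traces.

\begin{prop}\label{trace}
Let $D=D_{M,a}$ and $X\in\fa$. Then $\log\Tr(e^XD)$ is admissible.
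\end{prop}

\begin{proof}
Write $X=X_-+X_0+X_+$, where the three parts collect the terms
$P_{(c,n)}$ with $c<0$, $c=0$ and $c>0$. Each part is in $\fa$, because
the sign of $c$ is unchanged when an index is multiplied by $m$.

\emph{Step 1: reduction to $X=X_0$.}
We remove $X_\pm$ order by order, as in the usual construction of a
formal normal form. Suppose that $X_\pm\in\fm^N$, which is true for
$N=1$. The substitution $\sigma=\sigma_{M,a}$ acts on indices by an
automorphism of the lattice. It multiplies each term of $X_-$ by a
positive power of $M$, and $\sigma^{-1}$ does the same for $X_+$. Hence
$\sigma(X_-)$ and $\sigma^{-1}(X_+)$ lie in $\fa\cap\fm^{N+1}$, and both
\[
Y=X_--\sigma^{-1}(X_+)\qquad\text{and}\qquad
\sigma(Y)=\sigma(X_-)-X_+
\]
lie in $\fa\cap\fm^N$. Put $X'=\log(e^{-Y}e^Xe^{\sigma(Y)})$. Then
$X'\in\fa$ by proposition \ref{lie}, and by lemma \ref{move},
\[
\Tr(e^{X'}D)=\Tr(e^{-Y}e^XDe^Y)=\Tr(e^XD).
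\]
All commutators among $X$, $Y$ and $\sigma(Y)$ lie in $\fm^{N+1}$.
Therefore
\[
X'\equiv X-Y+\sigma(Y)\equiv X_0\pmod{\fm^{N+1}}.
\]
In particular $X'\equiv X\pmod{\fm^N}$ and $X'_\pm\in\fm^{N+1}$.
Repeating this gives a convergent sequence in $\fa$. Its limit has the
same trace and contains only terms with $c=0$.

\emph{Step 2: the case $X=X_0$.}
Let $X=\sum_{b,n}x_{b,n}Q^bP_{(0,n)}$. By lemma \ref{Pv}.3, we have
$X|\lambda\rangle=(f+f_\lambda)|\lambda\rangle$, where
\[
f=\sum_{b,n}\epsilon(n)\,x_{b,n}\,Q^b,\qquad
f_\lambda=\sum_{b,n}\epsilon(n)\,[n]^2x_{b,n}\,Q^b
\sum_{i\geq1}\sum_{j=1}^{\lambda_i}q^{n(j-i)}.
\]
Thus
\begin{equation}\label{diag}
\log\Tr(e^XD)=f+\log\Big(1+\sum_{\lambda\neq\emptyset}
(-1)^{a|\lambda|}q^{\frac{a\kappa(\lambda)}2}M^{|\lambda|}
e^{f_\lambda}\Big).
\end{equation}
The series $f$ is admissible by $\epsilon(mn)=\epsilon(n)$ and lemma
\ref{push}. By (\ref{adm}), $x_{b,n}$ can have a pole at $\zeta$ only if
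$m\mid n$, and its order is at most two. So
$[n]^2x_{b,n}\in\Q[q,q^{-1}]$. Hence all coefficients of $f_\lambda$, and
of the last term of (\ref{diag}), are Laurent polynomials. That term is
therefore admissible as well.
\end{proof}

\begin{prop}\label{free}
The free energy $\log\cZ^\gamma$ is admissible.
\end{prop}

\begin{proof}
By example \ref{basic} and proposition \ref{lie}, we have
$e^{T_1^-}e^{T_1^+}\cdots e^{T_r^-}e^{T_r^+}=e^X$ with $X\in\fa$. So
$\log\widehat{\cZ}$ is admissible as a series in $Q_0,\ldots,Q_r$, by
proposition \ref{trace}. By proposition \ref{zop}, this series contains
only finitely many monomials $z^j\vec Q^{\vec d}$ for each $\vec d$, and
their coefficients add up to $\cF^\gamma_{\vec d}(q)$. It remains to
apply lemma \ref{push} to
$\phi(b_0,\ldots,b_r)=(b_1-b_0,\ldots,b_r-b_0)$.
\end{proof}

\section{Proof of Main Theorem}\label{secproof}

Proposition \ref{free} and lemma \ref{moebius} give
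\begin{equation}\label{laurent}
t\cdot G^\gamma_{\vec d}(q)\in\Q[q,q^{-1}].
\end{equation}
Two standard observations on definition \ref{defZ} finish the proofs.

\begin{proof}[Proof of theorem \ref{mainthm}]
The substitution $q^{\frac12}\to q^{-\frac12}$ changes the sign of every
$p_k(q^{-\rho})$. So it sends $s_{\lambda/\eta}(q^{-\rho})$ to
$(-1)^{|\lambda|-|\eta|}s_{\lambda'/\eta'}(q^{-\rho})$, where $\lambda'$
is the conjugate partition \cite[I.2, I.5]{mac}. Since
$\kappa(\lambda')=-\kappa(\lambda)$, it sends $W_{\lambda,\nu}$ to
$(-1)^{|\lambda|+|\nu|}W_{\lambda',\nu'}$. These signs cancel in the
cyclic product. Therefore $\cZ^\gamma$, and with it
$t\cdot G^\gamma_{\vec d}$, is invariant under $q\to q^{-1}$. A Laurent
polynomial with this symmetry is a polynomial in $q+q^{-1}=t+2$ over the
same ring of coefficients.
\end{proof}

\begin{proof}[Proof of corollary \ref{maincor}]
Expanding at $q=0$, we have
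$s_{\lambda/\eta}(q^{-\rho})\in q^{(|\lambda|-|\eta|)/2}\Z[[q]]$. Hence
$W_{\lambda,\nu}\in q^{(|\lambda|+|\nu|)/2}\Z((q))$ and
$\cZ^\gamma_{\vec d}\in\Z((q))$. By induction on the total degree in
$\vec Q$, we can therefore write
\[
\cZ^\gamma=\prod_{\vec d\neq\vec0}\prod_{j\in\Z}
\big(1-q^j\vec Q^{\vec d}\big)^{-\Omega_{\vec d,j}},\qquad
\Omega_{\vec d}(q):=\sum_j\Omega_{\vec d,j}\,q^j\in\Z((q)).
\]
Taking logarithms gives
$\cF^\gamma_{\vec d}(q)=\sum_{k\mid\vec d}\frac1k\Omega_{\vec d/k}(q^k)$,
so $G^\gamma_{\vec d}=\Omega_{\vec d}$ by M\"obius inversion. Thus the
symmetric Laurent polynomial (\ref{laurent}) has integer coefficients,
and it lies in $\Z[t]$.
\end{proof}

\end{document}
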